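\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1} --- }

\title{Clique-wise versus joint regular variation\\ and extremes of Markov random fields on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

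\begin{document}
\maketitle

\begin{abstract}
The extremes of a Markov tree are governed by those of its pairs of neighbouring variables. The same is known for decomposable graphs, with cliques in the role of pairs. This paper treats arbitrary connected graphs. In a class of Markov random fields for which the clique distributions always determine the joint distribution, the clique tails are shown to determine the joint tail if and only if every prime component of the graph has a node adjacent to all its other nodes. On every other graph, grids and cycles of length at least four included, there are continua of extremal graphical models with identical clique margins, and there are fields that are not regularly varying although all their cliques are. Two limit theorems are nevertheless valid on all graphs. The first assumes convergence of the full conditional distributions. The second assumes convergence for neighbouring pairs only: a smooth field with pairwise interactions whose edges have sufficiently strongly dependent H\"usler--Reiss tails is jointly regularly varying, and its limit is the H\"usler--Reiss model given by matrix completion. This rests on a Liouville theorem for infinite measures with prescribed edge margins.

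\medskip\noindent\emph{Keywords:} extremal graphical model; H\"usler--Reiss distribution; Markov random field; multivariate regular variation; non-decomposable graph; tail measure.
\end{abstract}

\section{Introduction}

Think of positive random variables attached to the nodes of a network, each interacting directly with its neighbours only. Suppose it is known how extremes occur within every group of mutually adjacent nodes. Can one tell how a large value at one node is felt at a distant one? On a tree, there is a single route between the two nodes, and the answer is found by following it. When there are several routes, their effects have to be reconciled, and it is not clear that the local information is enough.

For Markov chains, the limit process after a large value is a random walk \cite{perfekt,smith}. Segers \cite{segers} showed that for Markov trees it is a system of coupled random walks, the tail tree, whose increments are determined by the neighbouring pairs. Extensions cover block graphs \cite{asenova}, decomposable graphs \cite{casey}, and structural causal models on directed acyclic graphs \cite{egr}; a geometric theory for block graphs is given in \cite{pw}. In all these cases the field can be generated recursively, and the limit is computed along the recursion.

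Graphical models for the limit objects themselves are defined on any graph \cite{eh,eis}. In the H\"usler--Reiss family, such a model is determined by its edge margins through a matrix completion \cite{hes}, and inference on non-decomposable graphs is based on this fact. Corresponding limit theorems for undirected graphs are missing; the restriction of the available ones to simple graph structures is pointed out in the survey \cite[Section~1]{survey}. This paper provides such theorems, and it identifies the graphs on which the principle behind the tail tree remains valid.

\subsection{Tail field of a Markov random field}

Let $X=(X_1,X_2,X_3,X_4)$ be a Markov random field on the cycle $1-2-3-4-1$, with tail index $\alpha$. Suppose that $X/X_1$ given $X_1>t$ has a positive weak limit as $t\to\infty$. Write it as
\[
(1,\;M_{1,2},\;M_{1,2}M_{2,3},\;M_{1,2}M_{2,3}M_{3,4}).
\]
Without the edge $\{4,1\}$, this would be a tail tree. The increments would be independent, and $M_{2,3}$ would be the limit of $X_3/X_2$ given $X_2>t$. On the cycle, neither property holds in general. By the root-change formula \cite[Section~3]{segers}, passing from the root $2$ to the root $1$ reweights the limit law by $(X_1/X_2)^\alpha$. This weight is no longer independent of $X_3/X_2$. The law of a single increment thus already involves three variables that do not form a clique.

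\subsection{Regular variation and clique margins}

For probability measures, cycles are no obstacle to identification. If $\dd P'/\dd P=e^{\Phi}$, where $\Phi=\sum_C\varphi_C$ is a sum of bounded functions on the cliques, then
\begin{equation}\label{eq:classical}
\int\Phi\,(e^{\Phi}-1)\,\dd P=\sum_C\int\varphi_C\,\dd(P'_C-P_C).
\end{equation}
The integrand on the left is nonnegative, so equal clique margins force $P'=P$. This is a basic fact about exponential families; see \cite{csiszar,lauritzen}. A tail measure has infinite mass, however, and restricting it to a set $\{x_u>t\}$ changes the margins of the cliques that do not contain $u$.

Theorem~\ref{thm:class} shows that this difficulty is real. For the class of models in \eqref{eq:classical}, the clique tails determine the joint tail precisely when the graph is obtained by gluing, along cliques, graphs that have a node adjacent to all their other nodes. Among triangle-free graphs, only trees qualify.

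The error caused by the restriction should be small if the variables tend to cross the threshold together. Theorem~\ref{thm:pair} turns this idea into a limit theorem on arbitrary graphs, for limits comparable to a H\"usler--Reiss model. In that theorem, neither joint regular variation nor convergence of the factors of the density is assumed, and the field has no parametric form.

Several tools are borrowed. Theorem~\ref{thm:field} relies on Brook's expansion \cite{besag,brook}. Prime components are studied in \cite{leimer}. The parity constraints in Section~\ref{sec:class} are those of Tseitin \cite{tseitin} and of Cai, F\"urer and Immerman \cite{cfi}; a Tseitin construction is applied to consistency of marginals in \cite{ak}. The failure of \eqref{eq:classical} resembles the fact that variables with given margins but without a mean can add up to different constants \cite{prww}. The proof of Theorem~\ref{thm:pair} combines a Caccioppoli-type inequality, Gaussian hypercontractivity in both directions \cite{borell,nelson}, and a self-improving tail bound in the spirit of \cite{hj}.

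\subsection{Outline}

Section~\ref{sec:field} fixes the terminology and derives the tail field from the full conditional distributions. Section~\ref{sec:class} contains the classification of graphs. The limit theorem from neighbouring pairs is the subject of Section~\ref{sec:HR}, and the Liouville theorem behind it is proved in the Appendix. Throughout, limit measures put no mass on the coordinate hyperplanes.

\section{The tail field of a Markov random field}\label{sec:field}

Let $G=(V,E)$ be a connected undirected graph on $V=\{1,\dots,d\}$, $d\ge2$. A clique is a set of mutually adjacent nodes, $\cl$ is the collection of maximal cliques, and $\partial v$ is the set of neighbours of $v$. Subvectors and marginal measures are written $x_W$ and $\nu_W$. A density \emph{factorizes} if it is a product of nonnegative Borel functions of $x_C$, $C\in\cl$. Factorization implies the global Markov property. By the Hammersley--Clifford theorem \cite[Theorem~3.9]{lauritzen}, a positive continuous density factorizes as soon as the conditional density of each $x_v$ given all other coordinates depends on $x_{\partial v}$ only.

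A \emph{tail measure} with index $\alpha>0$ is a Borel measure $\nu$ on $(0,\infty)^V$ such that $\nu(t\,\cdot)=t^{-\alpha}\nu$ for $t>0$ and $0<\nu(x_v>1)<\infty$ for all $v$. If it has a Lebesgue density $\lambda$ that factorizes, it is called a \emph{tail model} on $G$. It is then an extremal graphical model in the sense of \cite{eis}.

A random vector $X$ in $(0,\infty)^V$ is \emph{regularly varying} with tail measure $\nu$ and scale function $\beta$ if $\beta(t)\Pr(X/t\in\cdot)\to\nu$ weakly on every set $\{x_v>\eps\}$, $\eps>0$. In that case, $\law(X/X_u\mid X_u>t)$ converges weakly \cite[Section~3]{segers}. The limit vector $\Theta_u$ is the \emph{tail field} with root $u$. For a tail model, its density is proportional to the restriction of (a homogeneous version of) $\lambda$ to $\{x_u=1\}$.

\begin{condition}\label{cond:kernel}
The random vector $X$ in $(0,\infty)^V$ has the following two properties.
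\begin{itemize}
\item[(i)] There is a function $\beta$, regularly varying with index $\alpha>0$, such that $\beta(t)\Pr(X_v>t)\to c_v\in(0,\infty)$ for all $v$. For neighbours $a$ and $b$, the laws $\law(X_b/X_a\mid X_a>t)$ are tight in $(0,\infty)$ as $t\to\infty$.
\item[(ii)] For every $v$, the conditional distribution of $X_v$ given all other variables has a version that depends on $X_{\partial v}$ only. There is a positive, jointly continuous probability density $k_v(z\mid x)$ such that $\law(X_v/t\mid X_{\partial v}=tx_t)$ converges weakly to $k_v(z\mid x)\,\dd z$ whenever $x_t\to x\in(0,\infty)^{\partial v}$ as $t\to\infty$.
\end{itemize}
\end{condition}

By following the paths from a node $u$ one edge at a time, we deduce from (i) that
\begin{equation}\label{eq:tight}
\text{the measures $\beta(t)\Pr(X/t\in\cdot\,,\,X_u>\eps t)$ are tight in $(0,\infty)^V$ as $t\to\infty$.}
\end{equation}
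Below, $k_v(z\mid x)$ is written for $k_v(z\mid x_{\partial v})$.

\begin{theorem}\label{thm:field}
Under Condition~\ref{cond:kernel}, $X$ is regularly varying and its tail measure is a tail model on $G$. Its density is positive and continuous, and for any reference point $x^\circ$,
\begin{equation}\label{eq:brook}
\frac{\lambda(x)}{\lambda(x^\circ)}=\prod_{v=1}^d
\frac{k_v(x_v\mid x_1,\dots,x_{v-1},x^\circ_{v+1},\dots,x^\circ_d)}
{k_v(x^\circ_v\mid x_1,\dots,x_{v-1},x^\circ_{v+1},\dots,x^\circ_d)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu$ be a vague limit point of $\beta(t)\Pr(X/t\in\cdot)$ on $(0,\infty)^V$. By \eqref{eq:tight}, $\nu(x_v>z)=c_vz^{-\alpha}$ for all $v$ and $z$. Let $X_v'$ be a conditionally independent copy of $X_v$ given the other variables. The law of $(X,X_v')$ is invariant under exchange of $X_v$ and $X_v'$. Test this identity against continuous functions with compact support and use (ii). We find that $\nu(\dd x)\,k_v(z\mid x)\,\dd z$ is invariant under exchange of $x_v$ and $z$.

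In particular, $\nu$ is invariant under resampling of $x_v$ from $k_v$. Resampling all coordinates in turn is a transition with a positive density, so $\nu$ has an almost everywhere positive density $\lambda$. By the symmetry, $\lambda(x)/k_v(x_v\mid x)$ does not depend on $x_v$, up to null sets. Changing $x^\circ$ into $x$ one coordinate at a time gives \eqref{eq:brook} for almost all $(x,x^\circ)$. Hence $\lambda$ has a positive continuous version, which satisfies \eqref{eq:brook} everywhere. It factorizes by the Hammersley--Clifford theorem, whose proof is algebraic and does not use finiteness of the measure. Equation~\eqref{eq:brook} and the constant $c_1$ determine $\nu$, so the limit point is unique. Homogeneity follows from regular variation of $\beta$, and \eqref{eq:tight} completes the proof.
\end{proof}

Condition~\ref{cond:kernel}(ii) concerns the joint law of a node and all its neighbours, whereas the results for trees and decomposable graphs need the cliques only. The rest of the paper is about this difference.

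\section{Clique-wise versus joint regular variation}\label{sec:class}

A connected graph is \emph{prime} if it cannot be disconnected by removing a clique. The \emph{prime components} of $G$ are its maximal prime induced subgraphs. A \emph{hub} of a graph is a node adjacent to all other nodes of that graph.

If $G$ is not prime, then $V=V_1\cup V_2$ for proper subsets $V_1,V_2$ such that $S=V_1\cap V_2$ is a non-empty clique and no edge joins $V_1\setminus S$ to $V_2\setminus S$. We call this a \emph{splitting}. The induced subgraphs $G_1$ and $G_2$ are connected, and every prime induced subgraph of $G$ lies in one of them. Hence every prime component of $G$ is one of $G_1$ or $G_2$, and every prime component of $G_i$ is either one of $G$ or contained in $S$.

A measure $\mu$ is a \emph{bounded tilt} of $\nu$ if $\dd\mu/\dd\nu=\exp\{\sum_{C\in\cl}\varphi_C(x_C)\}$ for bounded Borel functions $\varphi_C$. Fix $\alpha>0$. For measures on $(0,\infty)^W$, write $\mu\approx\nu$ if their tails agree in total variation, that is, $|\mu-\nu|(x_v>t)=o(t^{-\alpha})$ as $t\to\infty$ for all $v\in W$.

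\begin{theorem}\label{thm:class}
Let $G$ be a connected graph and let all tail models have index $\alpha$. The following statements are equivalent:
\begin{itemize}
\item[(a)] Every prime component of $G$ has a hub.
\item[(b)] Let $\nu$ be a tail model on $G$ and let the law $P$ of $X$ be the restriction to $[1,\infty)^V$ of a bounded tilt of $\nu$. If $P_C\approx\nu_C$ for all $C\in\cl$, then $P\approx\nu$.
\item[(c)] Let $\nu$ and $\nu'$ be tail models on $G$, one a bounded tilt of the other. If $\nu'_C=\nu_C$ for all $C\in\cl$, then $\nu'=\nu$.
\end{itemize}
If (a) fails, then more precisely:
\begin{itemize}
\item[(i)] there are distinct tail models $\nu^\theta$, $-1<\theta<1$, with smooth densities, which are bounded tilts of each other and have the same clique margins;
\item[(ii)] there is a Markov random field $X$ that satisfies the hypotheses in (b) and is not regularly varying.
\end{itemize}
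\end{theorem}

\begin{proof}
Say that a bounded function $g$ is \emph{null at infinity} if $\int_{x_v>t}|g|\,\dd\nu=o(t^{-\alpha})$. Since
\[
t^\alpha\nu(x_v>t,\ x_u\le\eps t)=\nu(x_v>1,\ x_u\le\eps)\to0,\qquad\eps\downarrow0,
\]
this property does not depend on $v$, and the indicator of the complement of $[1,\infty)^V$ has it.

\step{(a) implies (b).}
Let $\mu=e^\Phi\nu$ be a bounded tilt with $\mu_C\approx\nu_C$ for all $C$. It suffices to show that $e^\Phi-1$ is null at infinity. We use induction on $d$. If $G$ has a hub $u$, every maximal clique contains $u$, and so
\[
\int_{x_u>t}\Phi\,(e^\Phi-1)\,\dd\nu=\sum_C\int_{x_u>t}\varphi_C\,\dd(\mu_C-\nu_C)=o(t^{-\alpha}).
\]
As $\Phi$ is bounded, the integrand on the left dominates a positive multiple of $(e^\Phi-1)^2$. The Cauchy--Schwarz inequality gives the claim.

Otherwise $G$ has a splitting, and $G_1$ and $G_2$ satisfy (a). Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_i$ collects terms on cliques within $V_i$. Under $\nu$, the vectors $x_{V_1}$ and $x_{V_2}$ are conditionally independent given $x_S$. Let $g_i$ be the conditional expectation of $e^{\Phi_i}$ given $x_S$. The densities of $\mu_{V_1},\mu_{V_2},\mu_S$ with respect to the same margins of $\nu$ are $r_1=e^{\Phi_1}g_2$, $r_2=e^{\Phi_2}g_1$ and $r_S=g_1g_2$. Since $S$ is a clique, $\nu_{V_i}$ is a tail model on $G_i$ and $\mu_{V_i}$ is a bounded tilt of it. By the induction hypothesis, $r_1-1$ and $r_2-1$ are null at infinity. So is $r_S-1$, by assumption. Now use $e^\Phi=r_1r_2/r_S$.

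\step{(b) implies (c).}
Multiply both measures by a constant so that the restriction $P$ of $\nu'$ to $[1,\infty)^V$ is a probability measure. Then $\nu'\approx P\approx\nu$, and homogeneity gives $\nu'=\nu$.

\step{If (a) fails, then (i) and (ii) hold.}
This will also show that (c) implies (a). In Steps 1--4, let $G$ be prime and without a hub. Three properties of such a graph are needed.
\begin{itemize}
\item[(G1)] Every node is missed by some maximal clique, and $|\cl|\ge3$. Indeed, if there were only two maximal cliques, they would intersect, and a common node would be a hub.
\item[(G2)] For every clique $C$, the graph $G\setminus C$ is non-empty and connected, and the edges not contained in $C$ connect all of $V$. Indeed, if all neighbours of $v\in C$ were in $C$, the clique $\partial v$ would separate $v$ from a non-neighbour.
\item[(G3)] Any two edges at a node $v$ lie on a common cycle, because $G\setminus\{v\}$ is connected.
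\end{itemize}
We first construct a discrete model. Its coordinates $n_v\in\Z$ play the role of $\log x_v$, and $n+1$ denotes the shift of all of them by one.

\step{Step 1: A signed measure with vanishing clique margins.}
Put $\rho=2^{-d-1}$. Let $\mathcal N=\{n^i:i\in\Z\}$, where $n^i_v=\lfloor(i+d-v)/d\rfloor$. Then $n^{i+d}=n^i+1$, and for $1\le i\le d$ the vectors $n^{i-1}$ and $n^i$ differ at node $i$ only. Put
\[
\mathcal Z=\Bigl\{z\in\{-2,\dots,2\}^{\cl}:\sum_Cz_C\in\{0,1\}\Bigr\},
\qquad\Phi(z)=2\sum_Cz_C-1\in\{-1,1\}.
\]
We claim that there is a rational-valued function $k\not\equiv0$ on $\mathcal N\times\mathcal Z$ such that $k\Phi\ge0$, $k(n+1,z)=\rho\,k(n,z)$, and, for every $C\in\cl$,
\begin{equation}\label{eq:k}
\text{the sum of $k(n,z)$ over all $(n,z)$ with a given value of $(n_C,z_C)$ is zero.}
\end{equation}
This is a finite rational linear system in the nonnegative unknowns $\Phi(z)k(n^i,z)$, $0\le i<d$. By Gordan's alternative \cite[Section~7.8]{schrijver}, either $Ax=0$ has a non-zero nonnegative rational solution, or $A^\top y>0$ has a solution. If the claim is false, there are therefore functions $\psi_C(n_C,z_C)$ with $\psi_C(n_C+1,z_C)=\rho^{-1}\psi_C(n_C,z_C)$ and
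\[
\Phi(z)\sum_C\psi_C(n_C,z_C)>0,\qquad(n,z)\in\mathcal N\times\mathcal Z.
\]
Put $D_C(n)=\psi_C(n_C,2)-\psi_C(n_C,0)$. Take distinct $C,C',C''\in\cl$ and $j\in\{0,1\}$. Let $(z_C,z_{C'},z_{C''})$ be $(2,j,-1-j)$ and then $(0,j+1,-1-j)$, the other coordinates being zero. The values of $\Phi$ are $1$ and $-1$, and subtraction gives
\[
D_C(n)>\psi_{C'}(n_{C'},j+1)-\psi_{C'}(n_{C'},j).
\]
Summing over $j$ yields $2D_C>D_{C'}$. By symmetry, $4D_C>2D_{C'}>D_C$, so that $D_C>0$. Put $D=\max_CD_C$. For $1\le i\le d$, choose $C\not\ni i$ by (G1). Then $D(n^i)\le2D_C(n^i)=2D_C(n^{i-1})\le2D(n^{i-1})$. Hence $2^{d+1}D(n^0)=D(n^d)\le2^dD(n^0)$, a contradiction.

\step{Step 2: Labels at the nodes.}
The function $w(n,z)=\rho^{-n_1}|k(n,z)|$ is shift invariant. After scaling $k$, it takes values in $\{0,\dots,M\}$ for some integer $M$. Give node $v$ a label $\ell_v$ consisting of $u_v\in\Z/M\Z$ and of $z_{v,C}\in\Z/5\Z$ for all $C\in\cl$ containing $v$. Let $u(\ell)\in\{0,\dots,M-1\}$ represent $\sum_vu_v$ and let $z_C(\ell)\in\{-2,\dots,2\}$ represent $\sum_{v\in C}z_{v,C}$. Define the non-empty, shift-invariant set
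\[
\mathcal S=\{(n,\ell):n\in\mathcal N,\ z(\ell)\in\mathcal Z,\ u(\ell)<w(n,z(\ell))\}.
\]
Fix $C\in\cl$ and $\ell_C$. Both $V$ and every $C'\in\cl\setminus\{C\}$ contain a node outside $C$. As the labels outside $C$ vary, the vector $(u(\ell),(z_{C'}(\ell))_{C'\ne C})$ therefore takes all its values equally often. Since $\rho^{n_1}w\Phi=k$, it follows from \eqref{eq:k} that
\begin{equation}\label{eq:S}
\text{the sum of $\rho^{n_1}\Phi(z(\ell))$ over all $(n,\ell)\in\mathcal S$ with a given value of $(n_C,\ell_C)$ is zero.}
\end{equation}

\step{Step 3: Enforcing $\mathcal S$ along the edges.}
The indicator of $\mathcal S$ need not factorize. To repair this, orient the edges and let $\mathcal A\supset\mathcal S$ be the set of all $(n,\ell)$, $n\in\Z^V$, with $|n_a-n_b|\le1$ on all edges. It consists of finitely many shift orbits. Fix bits $\kappa_e$, $e\in E$, with odd sum.

Let $O\subset\mathcal A\setminus\mathcal S$ be an orbit. Call $e=\{a,b\}$ \emph{active} at $(n,\ell)$ if $(n_a-n_b,\ell_a,\ell_b)$ has the same value as on $O$. Give each node $v$ a further vector of bits $\tau_v=(\tau_{v,e})_{e\ni v}$ with even sum, and put
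\[
T_O=\prod_{e=\{a,b\}\text{ active}}\bigl\{1+(-1)^{\tau_{a,e}+\tau_{b,e}+\kappa_e}\bigr\}.
\]
On $O$, all edges are active and the exponents have odd sum, so $T_O=0$.

Let $(n,\ell)\notin O$ and let $C$ be a clique, possibly empty. By (G2), some edge not contained in $C$ is inactive. Expand $T_O$ as a sum over sets $J$ of active edges and average over $(\tau_v)_{v\notin C}$. The term indexed by $J$ vanishes unless, for every $v\notin C$, the set $J$ contains all or none of the edges at $v$. As $G\setminus C$ is connected, $J$ then contains all or none of the edges not contained in $C$, and the first case is impossible. The average of $T_O$ is thus the same product taken over the active edges inside $C$. It depends on the coordinates in $C$ only, and it equals one if $C$ is empty.

Use separate bits for each orbit and put $W=\rho^{n_1}\1_{\mathcal A}\prod_OT_O$. This nonnegative function is not identically zero, and it vanishes unless $(n,\ell)\in\mathcal S$. Summing first over the bits and then using \eqref{eq:S}, we see that $\Phi W$ has zero margin on every $C\in\cl$. From now on, include the bits in the labels. Then
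\[
W(n,\ell)=\rho^{n_1}\prod_{e=\{a,b\}}W_e(n_a-n_b,\ell_a,\ell_b)
\]
for finitely supported functions $W_e\ge0$.

\step{Step 4: Passing to Lebesgue densities.}
We work with $y=\log x$. Let $e^{-\alpha\Lambda}=\rho$. Choose real numbers $\sigma(v,l)$, one for each node $v$ and each possible label $l$, that together with $\Lambda$ are linearly independent over the rationals. Put $\iota(n,\ell)=(\Lambda n_v+\sigma(v,\ell_v))_{v\in V}$. Let $h$ be a smooth probability density supported in a small neighbourhood of zero, and define
\begin{equation}\label{eq:nu}
\gamma(\dd y)=e^{-\alpha y_1}\prod_{\{a,b\}\in E}h(y_a-y_b)\,\dd y,
\qquad
\nu=\sum_{(n,\ell):\,n_1=0}W(n,\ell)\,\gamma(\,\cdot-\iota(n,\ell)).
\end{equation}
The differences $y_a-y_b$ are bounded on the support of $\nu$, and in the original coordinates $\nu$ is a tail measure with index $\alpha$. Absorb the factor $e^{\alpha\sigma(1,\ell_1)}$ into $W_e$ for one edge at node $1$, and call the resulting functions $W_e'$. We claim that $\nu$ has the density
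\[
e^{-\alpha y_1}\prod_{e=\{a,b\}}\ \sum_{j,l,l'}W'_e(j,l,l')\,h\bigl(y_a-y_b-\Lambda j-\sigma(a,l)+\sigma(b,l')\bigr).
\]
Expand the product. In a non-zero term, the oriented sum of the offsets $\Lambda j+\sigma(a,l)-\sigma(b,l')$ along any cycle is close to zero. There are finitely many such sums, so it equals zero if the support of $h$ is small enough. By linear independence, the integers $j$ have zero oriented sum along the cycle, and consecutive edges assign the same label to their common node. By (G3), the term comes from a single $(n,\ell)$ with $n_1=0$. This proves the claim, and $\nu$ is a tail model.

If the support of $h$ is small, $y_a-y_b$ also determines $(\ell_a,\ell_b)$ on the support of $\nu$. Hence $\Phi(z(\ell))$ can be written as $\Phi(y)=\sum_C\varphi_C(y_C)$, with $\varphi_C$ bounded and invariant under a common translation of the coordinates. A term in \eqref{eq:nu} is unchanged when $n$ is replaced by $n+1$. To compute the margin of $\Phi\nu$ on $C$, we may therefore sum over $n_v=0$ for some $v\in C$ instead of over $n_1=0$. Grouping the terms by $(n_C,\ell_C)$, we obtain from Step~3 that
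\begin{equation}\label{eq:zero}
(\Phi\nu)_C=0,\qquad C\in\cl.
\end{equation}

\step{Step 5: Graphs that are not prime.}
Consider a splitting of $G$ in which $G_1$ violates (a). By induction, we have $\nu$ and $\Phi$ as in Step~4 on $G_1$. Add the nodes $v\in V_2\setminus S$ one by one, each adjacent to a node $v'\in V_2$ that is already present, and multiply the density by $h(y_v-y_{v'})$. The margin of $\Phi\nu$ on $V_1$ is unchanged. Its margin on $V_2$ is obtained by applying a Markov kernel to its margin on $S$, which is zero. Thus \eqref{eq:zero} holds on $G$.

\step{Step 6: Conclusion.}
Since $\Phi=\pm1$ on the support of $\nu$, we have $1+\Phi\tanh\vartheta=e^{\vartheta\Phi}/\cosh\vartheta$ there. By \eqref{eq:zero}, the measures $\nu^\theta=(1+\theta\Phi)\nu$ satisfy (i). For (ii), put $\vartheta(s)=\sin\sqrt{|s|}$, choose nodes $v(C)\in C$, and let
\[
\mu=\exp\Bigl\{\sum_C\vartheta(y_{v(C)})\,\varphi_C(y_C)-\log\cosh\vartheta(y_1)\Bigr\}\,\nu .
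\]
On the support of $\nu$, the tilt equals $1+\Phi\tanh\vartheta(y_1)+o(1)$, uniformly as $y_1\to\infty$. Return to the original coordinates, scale $\nu$ so that $\mu$ has unit mass on $[1,\infty)^V$, and let $P$ be the restriction of $\mu$ to that set. Along any sequence $t\to\infty$ with $\tanh\vartheta(\log t)\to\theta$, the measures $t^\alpha P(t\,\cdot)$ converge to $\nu^\theta$ in total variation on each set $\{x_v>1\}$. Every $\theta$ with $|\theta|\le\tanh1$ occurs. Therefore $P_C\approx\nu_C$ for all $C$, while $P$ is not regularly varying.
\end{proof}

\begin{corollary}
A connected triangle-free graph has the properties in Theorem~\ref{thm:class}(b) and~(c) if and only if it is a tree.
\end{corollary}

\begin{proof}
The prime components of a tree are its edges. In any other graph, a shortest cycle is induced and prime, so it lies in a prime component. A hub of that component would form a triangle with an edge of the cycle.
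\end{proof}

\begin{example}
The prime components of a decomposable graph are its maximal cliques, so (a) holds, in agreement with \cite[Proposition~1]{casey}. Decomposability is not necessary. The four-cycle violates (a), but the wheel obtained by joining a fifth node to all four satisfies it. Unlike decomposability, property~(a) is thus not inherited by induced subgraphs.
\end{example}

\section{H\"usler--Reiss case}\label{sec:HR}

In view of Theorem~\ref{thm:class}, a limit theorem that holds on all graphs and uses only the clique tails must restrict those tails. We consider fields with pairwise interactions. On triangle-free graphs, such as grids, all Markov random fields with a positive continuous density are of this type.

\begin{condition}\label{cond:pair}
The random vector $X$ has a positive, continuously differentiable density of the form $f(x)=\prod_{e\in E}\psi_e(x_e)$ on $(0,\infty)^V$. There is a finite $K$ such that, for all $v$,
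\[
\Bigl|x_v\frac{\partial\log f(x)}{\partial x_v}\Bigr|\le K\Bigl(\frac{\max x}{\min x}\Bigr)^K
\qquad\text{whenever }\min x\ge K.
\]
\end{condition}

The condition is a bound only. It allows the factors to oscillate forever and makes no reference to a limit.

The limits are as follows. Let $U(y)=\sum_{e=\{a,b\}}U_e(y_a-y_b)$, with $U_e$ continuous. Assume that $U(y)-y^\top Qy/2$ is bounded for some positive semi-definite matrix $Q$ whose kernel consists of the constant vectors. Let $r\in\R^V$ have unit sum, and let $\nu_\alpha$ be the tail model with density
\begin{equation}\label{eq:lambda}
\lambda_\alpha(x)=\exp\{-U(\log x)\}\prod_{v\in V}x_v^{-1-\alpha r_v}.
\end{equation}
The smaller $\alpha$, the stronger the tail dependence.

\begin{theorem}\label{thm:pair}
For every connected graph $G$ and all $U$ and $r$ as above, there is $\alpha_0>0$ with the following property. Let $\alpha\le\alpha_0$ and let $X$ satisfy Condition~\ref{cond:pair}, with any $K$. Assume that the pairs $X_e$, $e\in E$, are regularly varying with tail measures $(\nu_\alpha)_e$ and a common scale function $\beta$. Then $X$ is regularly varying with tail measure $\nu_\alpha$, and $\beta(t)\,t^df(tx)\to\lambda_\alpha(x)$ locally uniformly.
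\end{theorem}

The substance of the theorem is the next proposition, proved in Appendix~\ref{app}. It is stated in the coordinates $y=\log x$, with $\Delta(y)=\max y-\min y$. The measure $\mu$ in it is not assumed to be homogeneous.

\begin{proposition}[Liouville theorem]\label{prop:L}
There is $\alpha_0=\alpha_0(G,U,r)\in(0,1]$ such that the following holds for $\alpha\le\alpha_0$ and $\nu(\dd y)=\exp\{-U(y)-\alpha r^\top y\}\,\dd y$. Let $\Phi$ be a sum of continuous functions of $y_e$, $e\in E$, with $|\Phi|\le Ke^{K\Delta}$ for some finite $K$. If $\mu=e^\Phi\nu$ satisfies $\mu_e=\nu_e$ for all $e\in E$, then $\Phi=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $p_t$ be $\beta(t)$ times the density of $\log(X/t)$. The assumption on the pairs implies Condition~\ref{cond:kernel}(i), and thus \eqref{eq:tight}. The integral of $p_t$ over a large cube therefore stays away from zero and infinity. The partial derivatives of $\log p_t$ are bounded by $1+Ke^{K\Delta}$ on sets that increase to $\R^V$. By the Arzel\`a--Ascoli theorem, every sequence $t\to\infty$ has a subsequence along which $p_t$ converges locally uniformly to a positive function $p$. By \eqref{eq:tight}, the convergence also holds in $L^1$ on each half-space $\{y_u>s\}$. Hence $\mu=p\,\dd y$ has the same edge margins as $\nu$.

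A function $g$ is a sum of edge functions if and only if
\[
g(y)-\sum_eg(y_e,0)+\sum_v(|\partial v|-1)\,g(y_v,0)
\]
is constant, where the omitted coordinates are set to zero. This property passes to the limit, so $\Phi=\log(\dd\mu/\dd\nu)$ is a sum of continuous edge functions. The derivative bound shows that $\log p(y)-\log p(y_1,\dots,y_1)$ is bounded in absolute value by $K'e^{K'\Delta}$ for some $K'$. By \eqref{eq:osc} below, which uses the edge margins only, $\mu(s\le y_1<s+1,\,\Delta\le R)$ lies between two positive multiples of $e^{-\alpha s}$ if $R$ is large. With the derivative bound, this shows that $\log p(s,\dots,s)+\alpha s$ is bounded. Thus $\Phi$ satisfies the growth condition of Proposition~\ref{prop:L}, and $\mu=\nu$. Since the limit does not depend on the subsequence, the theorem follows.
\end{proof}

Let $\Gamma$ be a variogram matrix, that is, a symmetric, strictly conditionally negative definite matrix with zero diagonal. The H\"usler--Reiss tail measure with parameter $\eps\Gamma$ has index one. In the coordinates $y=\log x$, its density is proportional to $\exp\{-y^\top Qy/(2\eps)-r^\top y\}$, where the precision matrix $Q$ and the vector $r$ are as above and depend on $\Gamma$ only \cite[Propositions~3.3 and~3.4]{hes}. For every variogram matrix $\Gamma^\circ$, there is a unique one, $\Gamma$, that agrees with $\Gamma^\circ$ on the edges and has $Q_{ab}=0$ for distinct non-adjacent $a,b$ \cite[Proposition~4.6]{hes}. It is called the completion of $\Gamma^\circ$ on $G$.

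\begin{corollary}\label{cor:HR}
For every connected graph $G$ and every variogram matrix $\Gamma^\circ$, there is $\eps_0>0$ such that the following holds for $\eps\le\eps_0$. Let $X$ satisfy Condition~\ref{cond:pair}. Assume that the neighbouring pairs $(X_a,X_b)$ are regularly varying, with a common scale function and H\"usler--Reiss tail measures with parameters $\eps\Gamma^\circ_{ab}$. Then $X$ is regularly varying, and its tail measure is H\"usler--Reiss with parameter $\eps\Gamma$, where $\Gamma$ is the completion of $\Gamma^\circ$ on $G$. In particular, $\log\Theta_u$ is Gaussian with means $-\eps\Gamma_{uv}/2$ and covariances $\eps(\Gamma_{uv}+\Gamma_{uw}-\Gamma_{vw})/2$.
\end{corollary}

\begin{proof}
For the completion, $y^\top Qy=-\sum_{\{a,b\}\in E}Q_{ab}(y_a-y_b)^2$. Apply Theorem~\ref{thm:pair} with $U(y)=y^\top Qy/2$ and $\alpha=\sqrt\eps$ to the vector $(X_v^{1/\sqrt\eps})_{v\in V}$, which satisfies Condition~\ref{cond:pair} too.
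\end{proof}

On a tree, $\Gamma_{uv}$ is the sum of the edge parameters along the path from $u$ to $v$, and the limit is the log-normal tail tree of \cite[Section~5]{segers}. On a general graph, the corollary derives the joint H\"usler--Reiss form, which \cite{hes} takes as the model, from bivariate assumptions and the pairwise Markov structure.

\begin{example}
On the cycle with $d$ nodes, let all neighbouring pairs have H\"usler--Reiss tails with parameter $\eps$. By symmetry, $Q$ is a multiple of the graph Laplacian. If $\eps$ is small and Condition~\ref{cond:pair} holds, two variables $j$ steps apart have a H\"usler--Reiss tail with parameter $\eps j(d-j)/(d-1)$. For a chain, the value is $\eps j$.
\end{example}

Two questions remain open. The proof gives no useful numerical value for $\eps_0$, and it is not shown that Corollary~\ref{cor:HR} fails for large $\eps$. Also, the densities in Theorem~\ref{thm:class}(i) vanish on part of the orthant, and it is not shown that they can be chosen strictly positive.

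\appendix
\section{Proofs for Section~\ref{sec:HR}}\label{app}

Let $\alpha\le1$, let $\nu,\mu,\Phi$ be as in Proposition~\ref{prop:L}, and put $m=|E|$. The letters $c$ and $C$ now denote positive constants that depend only on $G$, $U$, $r$ and on any subscripts, and never on $\alpha$, $\Phi$ or $K$. For $\pi\in\{\nu,\mu\}$, $u\in V$ and $s\in\Z$, let $\pi_{u,s}$ be the probability measure obtained by conditioning $\pi$ on $s\le y_u<s+1$. Integrals are written $\pi(g)$. Let $\E_u$ and $\E_e$ denote conditional expectation under $\nu$ given $y_u$ and given $y_e$. The hypothesis $\mu_e=\nu_e$ means that
\begin{equation}\label{eq:one}
\E_ee^\Phi=1,\qquad e\in E.
\end{equation}

The margin of $y_u$ is a multiple of $e^{-\alpha s}\,\dd s$, with a factor between $c$ and $C$. The measure $\nu$ lies within constant factors of its Gaussian version, in which $U(y)=y^\top Qy/2$. For that version, the differences $(y_v-y_u)_{v\ne u}$ given $y_u$ are Gaussian, with a fixed non-singular covariance matrix and a bounded mean that does not depend on $y_u$. Let $\bar y_e$ be the conditional mean of $y_1$ given $y_e$ in the Gaussian version, and put $D_e=y_1-\bar y_e$. Then $|D_e|\le C(1+\Delta)$ and $\E_ee^{p|D_e|}\le C_p$ for all $p$. We record three further consequences.

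\step{Hypercontractivity.}
Let $(Z,Z')$ be bivariate normal with correlation at most $\varrho$ in absolute value, and let $g,h\ge0$. Nelson's inequality \cite{nelson} states that $\|\E[g(Z')\mid Z]\|_q\le\|g(Z')\|_p$ if $1<p<q$ and $(q-1)\varrho^2\le p-1$. Borell's inequality \cite{borell} states that $\E[g(Z')h(Z)]\ge\|g(Z')\|_{1-\varrho}\|h(Z)\|_{1-\varrho}$. By Jensen's inequality, both extend to vector-valued $Z'$, with $\varrho$ a bound on the multiple correlation. Hence there is $\varrho\in(0,1)$ with the following property. If $e=\{a,b\}$, if $g\ge0$ does not depend on $y_b$, and if $h\ge0$ is a function of $y_e$, then
\begin{gather}
\{\E_a(\E_eg)^q\}^{1/q}\le C(\E_ag^p)^{1/p}\qquad\text{for $p,q$ as above},\label{eq:nelson}\\
c\,(\E_ag^{1-\varrho}\,\E_ah^{1-\varrho})^{1/(1-\varrho)}\le\E_a[gh]\le C(\E_ag^{1+\varrho}\,\E_ah^{1+\varrho})^{1/(1+\varrho)}.\label{eq:two}
\end{gather}
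The last inequality follows from \eqref{eq:nelson} with $p=1+\varrho$ and $q=1+1/\varrho$.

\step{Smoothing.}
If $g$ does not depend on $y_u$, then
\begin{equation}\label{eq:smooth}
\E_u|g|\le C\,\nu_{u,s}(g^2)^{1/2}\qquad\text{on }\{s\le y_u<s+1\}.
\end{equation}
Indeed, the Gaussian conditional laws for two values of $y_u$ in this interval have a likelihood ratio with bounded second moment. Apply the Cauchy--Schwarz inequality and average over the second value.

\step{Change of node.}
Suppose that $s\le y_u<s+1$ and that the largest increment $|y_a-y_b|$ along an edge lies in $[j,j+1)$. Then $|y_a-s|\le d(j+1)+1$. This event has $\pi$-measure at most $C(j+1)e^{-\alpha s+dj-cj^2}$, as can be computed from the edge margins. Consequently,
\begin{equation}\label{eq:osc}
\pi_{u,s}(\Delta>R)\le Ce^{-cR^2},\qquad\pi\in\{\nu,\mu\}.
\end{equation}
Splitting according to $\lfloor y_v\rfloor$ and using H\"older's inequality, we get, for $1\le p<q$,
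\begin{equation}\label{eq:change}
\|g\|_{L^p(\pi_{u,s})}\le C_{p,q}\sum_{j\in\Z}e^{-c_{p,q}(j-s)^2}\|g\|_{L^q(\pi_{v,j})}.
\end{equation}
If $g$ is a function of $y_e$ and $v\in e$, the right-hand side is the same for $\pi=\nu$ and $\pi=\mu$.

\medskip
A \emph{decomposition} of $\Phi$ is a representation $\Phi=\sum_e\varphi_e(y_e)$ with Borel functions $\varphi_e$. It is not unique, since functions of one variable can be moved between edges.

\begin{lemma}\label{lem:dec}
There is a decomposition such that, for all integers $t$,
\begin{align}
\int_{[t-R,t+R]^2}|\varphi_e|^p\,\dd y_e&\le C_{p,R}\int_{[t-R-2,t+R+2]^V}|\Phi|^p\,\dd y,&&p\ge1,\ R\ge1,\label{eq:dec1}\\
\nu_{1,t}(|\varphi_e|^p)&\le C_p\sum_se^{-|s-t|}\,\nu_{1,s}(|\Phi|^p),&&p>1.\label{eq:dec2}
\end{align}
\end{lemma}

\begin{proof}
Fix $j\in\Z$ and let $A_v$ average over $y_v\in[j,j+1]$. In the Hoeffding expansion $\Phi=\prod_v\{A_v+(1-A_v)\}\Phi$, only the terms indexed by the empty set, by nodes and by edges survive. Assign the first two kinds to edges by a fixed rule. This gives a decomposition $(\varphi^j_e)_e$.

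The differences $\varphi_e^{j+1}-\varphi_e^j$ sum to zero, so the one for $e=\{a,b\}$ is annihilated by $(1-A_a)(1-A_b)$. Hence it equals $\gamma^j_{e,a}(y_a)+\gamma^j_{e,b}(y_b)$. The sums $\sum_{e\ni v}\gamma^j_{e,v}$ are constants that add up to zero. By moving constants along a spanning tree, we make all of them vanish. Each $\varphi_e^j$ and $\gamma^j_{e,v}$ is a fixed linear combination of averages of $\Phi$ over subintervals of $[j,j+2]$ in some of the coordinates. For $i\in\Z$, put
\[
\varphi_e=\varphi^i_e+\sum_{v\in e}\sum_{j\in\Z}\bigl(\1\{y_v\ge j+1\}-\1\{i\ge j+1\}\bigr)\gamma^j_{e,v}(y_v).
\]
The sum is finite, the result does not depend on $i$, and $\sum_e\varphi_e=\Phi$. Taking $i=t$ gives \eqref{eq:dec1}. Taking $i=\lfloor y_a\rfloor$ gives $|\varphi_e|\le K'e^{K'\Delta}$ for some $K'$, so the integrals below are finite.

Let $\omega(s)=e^{-2|s-t|}$, write $\omega$ for $\omega(y_1)$, and let $\|\cdot\|$ be the norm in $L^p(\omega\nu)$. By \eqref{eq:dec1}, $\|\varphi_e\1\{|y_a-y_b|\le R\}\|\le C_{p,R}\|\Phi\|$. Where $|y_a-y_b|>R$, we use
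\[
\varphi_e=\E_e\Phi-\sum_{e'\ne e}\E_e\varphi_{e'}.
\]
As $\omega/\omega(\bar y_e)$ lies between $e^{-2|D_e|}$ and $e^{2|D_e|}$, we have $\E_e\omega\cdot(\E_e\omega^{-1/(p-1)})^{p-1}\le C_p$. H\"older's inequality then gives $\|\E_e\Phi\|\le C_p\|\Phi\|$. For $e'\ne e$, name the endpoints of $e$ so that $b\notin e'$. Choose $p_-<p<p_+$ admissible in \eqref{eq:nelson}. Given $y_a$, the ratio $\omega/\omega(y_a)$ has bounded moments of all positive and negative orders. By H\"older's inequality, \eqref{eq:nelson}, and H\"older's inequality again,
\begin{align*}
\E_a\bigl[\omega\1\{|y_a-y_b|>R\}\,|\E_e\varphi_{e'}|^p\bigr]
&\le\eps_R\,\omega(y_a)\,(\E_a|\E_e\varphi_{e'}|^{p_+})^{p/p_+}\\
&\le C_p\eps_R\,\omega(y_a)\,(\E_a|\varphi_{e'}|^{p_-})^{p/p_-}
\le C_p\eps_R\,\E_a[\omega|\varphi_{e'}|^p],
\end{align*}
where $\eps_R=C_pe^{-c_pR^2}$. For $R$ large, we obtain $\sum_e\|\varphi_e\|\le C_p\|\Phi\|+\frac12\sum_e\|\varphi_e\|$. Since $\alpha\le1$, this implies \eqref{eq:dec2}.
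\end{proof}

The next lemma says that, because of \eqref{eq:one}, large values of the edge functions become much rarer when the level is raised.

\begin{lemma}\label{lem:imp}
There are constants $\theta_0$ and $C_0$ such that for every $\theta\in(0,\theta_0]$ there are $c_\theta>0$ and $\delta_\theta\in(0,1)$ with the following property. Let $0<\delta\le\delta_\theta$, let $M\ge1$, and let $I\subset\Z$ be an interval. Suppose that some decomposition satisfies $\nu_{u,s}(\max_e|\varphi_e|>M)\le\delta$ for all $u\in V$ and $s\in I$. Then another decomposition satisfies
\[
\pi_{u,s}\Bigl(\max_e|\varphi'_e|>C_0\{M+\theta\log(1/\delta)\}\Bigr)\le\delta^{1+c_\theta}
\]
for $\pi\in\{\nu,\mu\}$, all $u$, and all $s$ at distance at least $\log(1/\delta)$ from $\Z\setminus I$.
\end{lemma}

\begin{proof}
We shall apply \eqref{eq:change} to indicator functions, at most five times in succession. Each time, we shorten the range of $s$ by $\frac1{10}\log(1/\delta)$ at both ends. The terms of \eqref{eq:change} outside the previous range then add up to less than any power of $\delta$. Call an event \emph{negligible} if its probability under all $\nu_{u,s}$ and $\mu_{u,s}$ is at most $C_\theta\delta^{1+c_\theta}$. For an event determined by a single $y_e$, it suffices to check this for one node and one of the two measures: use \eqref{eq:change} with $p=1$ and $q$ close to one, passing through a node of $e$.

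Put $\eta=\delta^\theta$ and $B=\{\max_e|\varphi_e|>M\}$. Let $w_v=\E_v\1_B$ and $B_v=\{w_v>\eta^{1/2}\}$. Then $\nu_{v,s}(B_v)\le\delta\eta^{-1/2}$.

\step{Step 1: Both ends exceptional.}
For $e=\{a,b\}$, inequalities \eqref{eq:smooth} and \eqref{eq:change}, with $q=3/2$, give
\[
\nu_{a,s}(B_a\cap B_b)\le C\nu_{a,s}(B_a)\,\nu_{a,s}(B_b)^{1/2}\le C(\delta\eta^{-1/2})^{4/3}.
\]
So $B_a\cap B_b$ is negligible if $\theta_0\le1/4$.

\step{Step 2: No end exceptional.}
For $e'\ne e$, let $H_{e'}=\{\E_e\1\{|\varphi_{e'}|>M\}>1/(2m)\}$ and name the endpoints so that $b\notin e'$. By \eqref{eq:two},
\[
\E_a\1_{H_{e'}}\le2m\,\E_a[\1_{H_{e'}}\1\{|\varphi_{e'}|>M\}]\le C(w_a\,\E_a\1_{H_{e'}})^{1/(1+\varrho)}.
\]
Hence $\E_a\1_{H_{e'}}\le Cw_a^{1/\varrho}$ and $\nu_{a,s}(H_{e'}\setminus B_a)\le C\delta\eta^{(1/\varrho-1)/2}$. Outside all sets $H_{e'}$, equation \eqref{eq:one} gives $1\ge\frac12e^{\varphi_e-mM}$. Therefore $\{\varphi_e>mM+1\}\setminus(B_a\cup B_b)$ is negligible.

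\step{Step 3: One end exceptional.}
For $v\in e$, let $q_{e,v}(y_v)$ be an upper $\eta$-quantile of $\varphi_e$ given $y_v$:
\[
\E_v\1\{\varphi_e>q_{e,v}\}\le\eta\le\E_v\1\{\varphi_e\ge q_{e,v}\}.
\]
The event $B_v\cap\{\varphi_e>q_{e,v}\}$ has $\nu_{v,s}$-probability at most $\delta\eta^{1/2}$ and is negligible.

Condition on $y_v$, with $\lfloor y_v\rfloor\in I$. By repeated use of the lower bound in \eqref{eq:two}, the event that $\varphi_e\ge q_{e,v}$ for all $e\ni v$ has probability at least $c\eta^C$. By \eqref{eq:smooth}, the event that $|\varphi_{e'}|>M$ for some $e'\not\ni v$ has probability at most $C\delta^{1/2}$. If $\theta_0$ and $\delta$ are small, it follows that
\[
1=\E_ve^\Phi\ge c\eta^C\exp\Bigl(\sum_{e\ni v}q_{e,v}-mM\Bigr).
\]
Thus $\sum_{e\ni v}q_{e,v}\le L:=C\{M+\log(1/\eta)\}$. We take $C\ge m+1$ here.

\step{Step 4: From upper bounds to lower bounds.}
Write
\begin{equation}\label{eq:regauge}
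\Phi=\sum_e\Bigl(\varphi_e-\sum_{v\in e}\1_{B_v}q_{e,v}\Bigr)+\sum_v\Bigl(\1_{B_v}\sum_{e\ni v}q_{e,v}\Bigr).
\end{equation}
By Steps 1--3, each of the $m+d$ terms is at most $L$ outside a negligible event. On the other hand, $\mu_{u,s}(\Phi<-L)\le e^{-L}\nu_{u,s}(B)\le\eta\delta$. So each term is at least $-(m+d)L$ outside an event of $\mu_{u,s}$-probability at most $C_\theta\delta^{1+c_\theta}$. Each term is a function of a single $y_e$, so the event that it exceeds $(m+d)L$ in absolute value is negligible. Absorb the node terms of \eqref{eq:regauge} into adjacent edges, and decrease $c_\theta$ and $\delta_\theta$ to remove the factor $C_\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Let $(\varphi_e)$ be the decomposition of Lemma~\ref{lem:dec}, and put
\[
F=\sum_e|\varphi_e|,\qquad H=\Phi\,(e^\Phi-1)\ge0,\qquad\en(s)=\nu_{1,s}(H).
\]
By \eqref{eq:osc} and the growth condition, $\en$ is bounded, although at this point by a constant that depends on $K$.

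\step{Step 1: All moments are controlled by $\en$.}
We show that, for all $p\ge1$, $u$, $t$ and $\pi\in\{\nu,\mu\}$,
\begin{equation}\label{eq:mom}
\|F\|_{L^p(\pi_{u,t})}\le C_p\sum_se^{-c_p|s-t|}\{1+\en(s)\}.
\end{equation}
Take $\theta=\theta_0$ in Lemma~\ref{lem:imp} and put $\delta_k=\delta_\theta^{(1+c_\theta)^k}$ for $k\ge0$. Note that $|\Phi|\le C(1+H)$. By \eqref{eq:osc}, \eqref{eq:dec1} and Markov's inequality, the hypothesis of Lemma~\ref{lem:imp} holds on any finite interval $I$, with $\delta=\delta_0$ and with $M$ equal to $C$ times the maximum of $1+\en$ over the $C$-neighbourhood of $I$. Apply the lemma $k$ times, starting from an interval centred at $t$. The total shortening is at most $C\log(1/\delta_k)$, and the level grows at most geometrically in $k$. Thus
\[
\nu_{1,t}(|\Phi|>C^{k+1}M_k)\le\delta_k,\qquad
M_k=\max\{1+\en(s):|s-t|\le C\log(1/\delta_k)\}.
\]
Since $\delta_k$ decreases doubly exponentially and $\log\delta_{k+1}/\log\delta_k$ is constant, we get, for $c_p$ small enough,
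\[
\|\Phi\|_{L^p(\nu_{1,t})}\le CM_0+\sum_{k\ge0}C^{k+2}M_{k+1}\delta_k^{1/p}
\le C_p\sup_se^{-c_p|s-t|}\{1+\en(s)\}.
\]
Now \eqref{eq:dec2} and \eqref{eq:change} give \eqref{eq:mom}.

\step{Step 2: The energy inequality.}
Fix $t\in\Z$. Put $\chi(s)=e^{-2\alpha|s-t|}$, $\kappa_s=e^{-\alpha(s-t)}\chi(s)$ and $S=\sum_s\kappa_s\en(s)<\infty$. Then $\en(t)\le S$, $\sum_s\kappa_s\le C/\alpha$, and $\kappa_s\le e^{3\alpha|s-j|}\kappa_j$. Since $\varphi_e\chi(\bar y_e)$ is an integrable function of $y_e$, equation \eqref{eq:one} yields
\[
\nu\bigl(\chi(y_1)H\bigr)=\sum_e\nu\bigl(\varphi_e\,\{\chi(y_1)-\chi(\bar y_e)\}\,(e^\Phi-1)\bigr).
\]
Moreover, $|\chi(y_1)-\chi(\bar y_e)|\le\chi(y_1)(e^{2\alpha|D_e|}-1)\le\alpha\,e^{2|D_e|}\chi(y_1)$. Hence
\begin{equation}\label{eq:cacc}
S\le C\alpha\sum_e\sum_s\kappa_s\,\nu_{1,s}\bigl(|\varphi_e|\,e^{2|D_e|}\,|e^\Phi-1|\bigr).
\end{equation}

First use $|e^\Phi-1|\nu\le\mu+\nu$, together with \eqref{eq:osc} and \eqref{eq:mom}. For small $\alpha$, this gives $S\le C+C\alpha S$, so that $S\le C$. As $t$ was arbitrary, $\en\le C$. By \eqref{eq:mom}, the $p$th moment of $F$ under every $\pi_{u,s}$ is bounded by $C_p$.

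Next use $(e^\Phi-1)^2\le H(e^\Phi+1)$ and the Cauchy--Schwarz inequality in \eqref{eq:cacc}. We find $S\le C\alpha\sum_s\kappa_s\en(s)^{1/2}\le C(\alpha S)^{1/2}$, so that $\en\le C\alpha$. Put
\[
N^2=\sup_s\nu_{1,s}(\Phi^2).
\]
We have $\Phi^2\le CH$ on $\{|\Phi|\le1\}$ and $e^\Phi+1\le CH$ on $\{|\Phi|>1\}$. With the bound on the fourth moments, this gives $N^2\le C\alpha^{1/2}$. Suppose from now on that $N>0$.

\step{Step 3: Large values of $\Phi$ are of higher order.}
We show that
\begin{equation}\label{eq:higher}
\pi_{1,s}(|\Phi|>1)\le CN^{2+c},\qquad s\in\Z,\ \pi\in\{\nu,\mu\}.
\end{equation}
If $0\le g\le C(1+F^2)$, then \eqref{eq:change}, with $p=1$ and $q$ close to one, and interpolation with the bounded moments give
\begin{equation}\label{eq:interp}
\sup_s\pi_{u,s}(g)\le C_\eps\sup_s\pi_{v,s}(g)^{1-\eps},\qquad0<\eps<1.
\end{equation}
Put $n^2=\sup_{u,s}\nu_{u,s}(F^2)$. By \eqref{eq:dec2} and \eqref{eq:interp}, $N\le n\le C_\eps N^{1-\eps}$. It therefore suffices to prove \eqref{eq:higher} with $n$ in place of $N$. Note that $n$ is small if $\alpha$ is.

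Let $F_v=(\E_vF^2)^{1/2}$. For nodes $v$ and edges $e=\{a,b\}$, define
\[
B_v=\{F_v>n^{1/4}\},\quad\Psi_v=\sum_{e'\not\ni v}\varphi_{e'},\qquad
B_e=\{|\varphi_e|>1/m\}\setminus(B_a\cup B_b),\quad\Psi_e=\sum_{e'\ne e}\varphi_{e'}.
\]
The $m+d$ events $B_v$ and $B_e$ cover $\{|\Phi|>1\}$. We have $\nu_{v,s}(B_v)\le n^{3/2}$, and $\E_v|\Psi_v|\le Cn$ by \eqref{eq:smooth}. Thus $\nu_{v,s}(\1_{B_v}|\Psi_v|)\le Cn^{5/2}$. For $e'\ne e$ and $b\notin e'$, inequality \eqref{eq:two} and the bound $\E_a\1_{B_e}\le m^2F_a^2\1\{F_a\le n^{1/4}\}$ give
\[
\E_a[\1_{B_e}|\varphi_{e'}|]\le CF_a^{1+2/(1+\varrho)}\1\{F_a\le n^{1/4}\}\le Cn^cF_a^2 .
\]
In view of \eqref{eq:interp}, there is $c_1>0$ such that each of these pairs $(B,\Psi)$ satisfies $\nu_{u,s}(\1_B|\Psi|)\le Cn^{2+c_1}$ for all $u$ and $s$.

Apply Lemma~\ref{lem:imp} with $M=1$, $\delta=n^2$, $I=\Z$, and a fixed $\theta$ such that $2mC_0\theta\le c_1/2$. The event $A=\{\Phi>mC_0(1+\theta\log(1/\delta))\}$ has $\mu_{u,s}(A)\le n^{2+c}$, and outside it $|e^\Phi-1|\le Cn^{-c_1/2}$. Let $v$ be the node that indexes $B$, or an endpoint of the edge that indexes it. By \eqref{eq:one}, the terms of $\Phi-\Psi$ do not contribute to $\nu_{v,s}(\1_BH)$. Hence
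\[
\nu_{v,s}(\1_BH)=\nu_{v,s}\bigl(\1_B\Psi\,(e^\Phi-1)\bigr)
\le Cn^{-c_1/2}\nu_{v,s}(\1_B|\Psi|)+\mu_{v,s}(F\1_A)\le Cn^{2+c},
\]
where the last term was bounded by H\"older's inequality with a high moment of $F$. Since $e^\Phi+1\le CH$ on $\{|\Phi|>1\}$, we get $\pi_{v,s}(B\cap\{|\Phi|>1\})\le Cn^{2+c}$. Use \eqref{eq:interp} and sum over the events $B$ to obtain \eqref{eq:higher}.

\step{Step 4: Conclusion.}
By \eqref{eq:higher}, the bounded moments and H\"older's inequality, the set $\{|\Phi|>1\}$ contributes at most $CN^{2+c}$ both to $\nu_{1,s}(\Phi^2)$ and to the right-hand side of \eqref{eq:cacc}. In particular,
\begin{equation}\label{eq:N}
N^2\le C\sup_s\en(s)+CN^{2+c}.
\end{equation}
On $\{|\Phi|\le1\}$, we have $(e^\Phi-1)^2\le CH$. Further, $\E_e[\chi(y_1)e^{4|D_e|}]\le C\chi(\bar y_e)\le C\,\E_e\chi(y_1)$, and so, by \eqref{eq:dec2},
\[
\sum_s\kappa_s\,\nu_{1,s}(\varphi_e^2e^{4|D_e|})\le C\sum_s\kappa_s\,\nu_{1,s}(\varphi_e^2)\le CN^2/\alpha.
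\]
The Cauchy--Schwarz inequality in \eqref{eq:cacc} now gives $S\le CN(\alpha S)^{1/2}+CN^{2+c}$. Hence $\en(t)\le S\le C\alpha N^2+CN^{2+c}$ for all $t$. Together with \eqref{eq:N}, this yields $1\le C(\alpha+N^c)$. Since $N^2\le C\alpha^{1/2}$, this is impossible if $\alpha$ is small enough. Therefore $N=0$, and $\Phi=0$ by continuity.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{asenova} Asenova, S. and Segers, J. (2023). Extremes of Markov random fields on block graphs: max-stable limits and structured H\"usler--Reiss distributions. \emph{Extremes} \textbf{26}, 433--468.

\bibitem{ak} Atserias, A. and Kolaitis, P. G. (2020). Consistency, acyclicity, and positive semirings. arXiv:2009.09488.

\bibitem{besag} Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Statist. Soc. B} \textbf{36}, 192--236.

\bibitem{borell} Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} \textbf{180}, 225--234.

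\bibitem{brook} Brook, D. (1964). On the distinction between the conditional probability and the joint probability approaches in the specification of nearest-neighbour systems. \emph{Biometrika} \textbf{51}, 481--483.

\bibitem{cfi} Cai, J.-Y., F\"urer, M. and Immerman, N. (1992). An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} \textbf{12}, 389--410.

\bibitem{casey} Casey, A. and Papastathopoulos, I. (2023). Decomposable tail graphical models. arXiv:2302.05182.

\bibitem{csiszar} Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Prob.} \textbf{3}, 146--158.

\bibitem{egr} Engelke, S., Gnecco, N. and R\"ottger, F. (2025). Extremes of structural causal models. arXiv:2503.06536.

\bibitem{survey} Engelke, S., Hentschel, M., Lalancette, M. and R\"ottger, F. (2024). Graphical models for multivariate extremes. arXiv:2402.02187.

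\bibitem{eh} Engelke, S. and Hitz, A. S. (2020). Graphical models for extremes. \emph{J. R. Statist. Soc. B} \textbf{82}, 871--932.

\bibitem{eis} Engelke, S., Ivanovs, J. and Strokorb, K. (2025). Graphical models for infinite measures with applications to extremes. \emph{Ann. Appl. Prob.} \textbf{35}, 3490--3542.

\bibitem{hes} Hentschel, M., Engelke, S. and Segers, J. (2023). Statistical inference for H\"usler--Reiss graphical models through matrix completions. arXiv:2210.14292.

\bibitem{hj} Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. \emph{Studia Math.} \textbf{52}, 159--186.

\bibitem{lauritzen} Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.

\bibitem{leimer} Leimer, H.-G. (1993). Optimal decomposition by clique separators. \emph{Discrete Math.} \textbf{113}, 99--123.

\bibitem{nelson} Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} \textbf{12}, 211--227.

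\bibitem{pw} Papastathopoulos, I. and Wadsworth, J. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.

\bibitem{perfekt} Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with applications. \emph{Ann. Appl. Prob.} \textbf{4}, 529--548.

\bibitem{prww} Puccetti, G., Rigo, P., Wang, B. and Wang, R. (2019). Centers of probability measures without the mean. \emph{J. Theoret. Prob.} \textbf{32}, 1482--1501.

\bibitem{schrijver} Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley, Chichester.

\bibitem{segers} Segers, J. (2020). One- versus multi-component regular variation and extremes of Markov trees. \emph{Adv. Appl. Prob.} \textbf{52}, 855--878.

\bibitem{smith} Smith, R. L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Prob.} \textbf{29}, 37--45.

\bibitem{tseitin} Tseitin, G. S. (1968). On the complexity of derivation in propositional calculus. In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, ed.\ A. O. Slisenko, pp.~115--125.

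\end{thebibliography}

\end{document}
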